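\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Line partitions and arcs with few directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\def\cP{{\mathcal P}}
\def\cO{{\mathcal O}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\eps{\varepsilon}

\begin{document}

\begin{abstract}
The sets of $n$ points of the real or complex affine plane, no three
collinear, which determine $m<\frac{11}{10}n-3$ directions are
classified: each of them consists of $n$ vertices of an affinely
regular $m$-gon. This proves a conjecture of Jamison for $m-n$ up to a
constant multiple of $n$. It was known in the real plane for $m=n$,
for $m=n+1$, and when $m-n$ is extremely small compared with $n$. The
linear order is best possible, as the conclusion fails for
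$m=\frac32n$, but the exact constant is left open. In odd
characteristic the corresponding order turns out to be $\sqrt n$. The
proofs regard the directions as a line partition of the vertices of a
dual arc. The tangents give rise to a double plane with $n$ disjoint
rational curves, whose number is bounded by a rank argument and by the
logarithmic Miyaoka--Yau inequality.
\end{abstract}

\maketitle

\section{Introduction}
An \emph{$n$-arc} of an affine plane is a set of $n\ge3$ points, no
three of which are collinear. It \emph{determines} the directions of
its secants. An \emph{affinely regular $m$-gon} is the image of a
regular $m$-gon under an affinity. In 1986 Jamison \cite{J}
characterized these polygons by the number of their directions.

\begin{theorem}\label{jamison}
An $n$-arc in $\bR^2$ determines at least $n$ directions, with equality
only for the vertex set of an affinely regular $n$-gon.
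\end{theorem}

In $AG(2,q)$, $q$ odd, an $n$-arc with $n$ directions lies on a conic by
a theorem of Wettl \cite{W}.

Jamison conjectured that arcs with a few more directions arise from
affinely regular polygons by deleting vertices. In the general form
recorded in \cite{P}, the conjecture says that a real $n$-arc with
$m\le 2n-c$ directions, $c$ an absolute constant, is contained in an
affinely regular $m$-gon. Pilatte \cite{P} proved the case $m=n+1$,
$n\ge7$. An addendum to \cite{P} goes further by means of the structure
theorem of Green and Tao \cite{GT} on sets with at most $Kn$ ordinary
lines. Here $K$ is of order $m-n+1$. That theorem requires $n$ to be
doubly exponential in a power of $K$, and it is confined to the real
plane. For arcs assumed in advance to lie on a curve of bounded degree,
see Elekes and Szab\'o \cite{ES}.

The range $m\le 2n-c$ is too generous. Let $k\ge3$, and let $\omega$ be
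a complex number of modulus $1$ which is not a root of unity. The $n=2k$
points $\zeta$ and $\omega\zeta$, $\zeta^k=1$, of the unit circle
determine $3k$ directions, since the direction of a chord corresponds
to the product of its endpoints. An affinely regular polygon through
these points would be inscribed in the circle, hence regular, contrary
to the choice of $\omega$. Thus the conclusion fails for $m=\frac32n$.
We prove that it does hold in a range of the same order, and over $\bC$
as well.

\begin{theorem}\label{main}
Let $\cP$ be an $n$-arc in $\bR^2$ or in $\bC^2$ which determines $m$
directions. If
$$
m<\frac{11}{10}\,n-3\,,
$$
then $\cP$ consists of $n$ vertices of an affinely regular $m$-gon.
\end{theorem}

We have not been able to decide the values of $m$ between
$\frac{11}{10}n-3$ and $\frac32n$. In odd characteristic the answer is
of a different order.

\begin{theorem}\label{odd}
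Let $F$ be an algebraically closed field of characteristic other than
$2$, let $\cP$ be an $n$-arc in $F^2$ which determines $m$ directions,
and set $t=m-n+1$. If $n\ge\max\{5,\,4t^2-2t\}$, then $\cP$ is affinely
equivalent to a subset of either
\begin{itemize}
\item $\{(u,u^{-1})\mid u\in U\}$, with $U$ a multiplicative subgroup of
order $m$, or
\item $\{(u,u^2)\mid u\in U\}$, with $U$ an additive subgroup of order
$m$.
\end{itemize}
\end{theorem}

For $n\geq 5$ this covers $m-n\le\frac12\sqrt n-1$, which is sharp up to
a factor of about $2$. In fact, for every odd square $q>9$ there is a
complete arc of size $n=q-\sqrt q+1$ in $PG(2,q)$, see \cite{BS,FHT}. It
lies on no conic and misses some line. With that line at infinity,
$m\le q+1<n+\sqrt n+1$.

Over $\bC$, even a positive proportion of the secants may be
disregarded.

\begin{theorem}\label{robust}
Let $\cP$ be an $n$-arc in $\bC^2$, and let $r$ be an integer with
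$1\le r\le n/200$. Suppose that some set of fewer than $n+r$ directions
contains the directions of all but at most $r^2/4$ secants of $\cP$.
Then at least $n-r$ points of $\cP$ lie on an irreducible conic.
\end{theorem}

By duality, $\cP$ becomes a set of $n$ lines with $\binom n2$ distinct
vertices, and its directions become a \emph{line partition} of these
vertices. Our argument has some resemblance to Giulietti's classification \cite{G} of the
line partitions of the internal points to a conic. There the pointset is
cut by a pencil, the incidences on each member of the pencil come in
pairs except for tangents, and the rank of a matrix of quadratic
characters controls the tangents. Here the pencil consists of lines, the
quadratic character corresponds to the choice of a square root, and the
matrix is an intersection matrix on a double plane. Its rank gives
Theorem \ref{odd}.

Two ideas are borrowed. Lemmas \ref{sign} and \ref{envelope}
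adapt Segre's Lemma of Tangents and his envelope of the tangents to an
arc, see \cite[Chapters 8 and 10]{H} and \cite{BL}; these play no role in
\cite{G}. The use of Chern numbers to bound the number of disjoint
rational curves on a surface is due to Miyaoka \cite{M}.

\section{The double plane of an arc}
Let $F$ be an algebraically closed field of characteristic other than
$2$, and let $\cP$ be an arc in $F^2$ with points $P_i=(a_i,b_i)$,
$1\le i\le n$. Set $\lambda_i=a_iX+b_iY$. In the dual plane, with
coordinates $(X:Y:T)$, the point $P_i$ corresponds to the line
$\ell_i:T=\lambda_i$. No three of these lines are concurrent.

Directions correspond to non-zero linear forms in $X,Y$ up to scalars,
that of $P_iP_j$ being $\lambda_i-\lambda_j$. For fixed $i$, the $n-1$
forms $\lambda_i-\lambda_j$ are pairwise non-proportional. Choose a
non-zero vector $v_{ij}=v_{ji}\in F^2$ at which $\lambda_i-\lambda_j$
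vanishes. Then $N_{ij}=(v_{ij},\lambda_i(v_{ij}))$ represents the vertex
$\ell_i\cap\ell_j$. For a ternary form $\psi$, write $\psi_i$ for
$\psi(X,Y,\lambda_i)$, and $\psi_T$ for $\partial\psi/\partial T$.

\begin{lemma}\label{sign}
Let $\Delta$ be a binary form and $\psi$ a ternary form such that, for
all $i\ne j$, either $\Delta(v_{ij})=0$ or
$\psi(N_{ij})=\psi_T(N_{ij})=0$. Then
$$
A_i=\frac{\psi_i\,\Delta}{\prod_{j\ne i}(\lambda_i-\lambda_j)}
$$
is a binary form, and $A_i(v_{ij})=-A_j(v_{ij})$ for all $i\neq j$. If
$\psi=1$ and $\Delta$ is squarefree, then $A_i(v_{ij})\ne0$.
\end{lemma}

\begin{proof}
The denominator of $A_i$ has simple zeros, and the numerator vanishes at
each of them. Hence $A_i$ is a form. The same remark proves the last
assertion, as the zeros of the numerator are then simple too.

The products $\prod_{k\ne i,j}(\lambda_i-\lambda_k)$ and
$\prod_{k\ne i,j}(\lambda_j-\lambda_k)$ take the same value $c\ne0$ at
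$v_{ij}$. Therefore
$$
c\,\bigl(A_i(v_{ij})+A_j(v_{ij})\bigr)=
\Bigl(\Delta\,\frac{\psi_i-\psi_j}{\lambda_i-\lambda_j}\Bigr)(v_{ij})
=\Delta(v_{ij})\,\psi_T(N_{ij})=0\,.\qedhere
$$
\end{proof}

If $\psi=1$ and $\Delta$ is the product of the directions of $\cP$, the
factors of $A_i$ are those directions in which the line through $P_i$ is
a tangent to $\cP$.

A \emph{contact system} of degree $s\ge0$ for $\cP$ consists of a
squarefree ternary form $\varphi$ of degree $2s$, together with non-zero
binary forms $Z_1,\ldots,Z_n$ such that $\varphi_i=Z_i^2$. Note that
$Z_i(v_{ij})=\pm Z_j(v_{ij})$. The pair $\{i,j\}$ is called
\emph{positive} if $Z_i(v_{ij})=Z_j(v_{ij})\ne0$. A contact system for
$\cP$ restricts to one for any arc contained in $\cP$.

\begin{lemma}\label{envelope}
Let $A_1,\ldots,A_n$ be non-zero binary forms of degree $t$ with
$A_i(v_{ij})=-A_j(v_{ij})$ for all $i\ne j$. Then $\cP$ has a contact
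system of degree $s\le t$ in which $\{i,j\}$ can be positive only if
$A_i(v_{ij})=0$.
\end{lemma}

\begin{proof}
We construct a ternary form $\Phi$ of degree $2t$ with $\Phi_i=A_i^2$ for
all $i$, starting from $\Phi=A_1^2$. Suppose that $\Phi_j=A_j^2$ for all
$j<k$. Then $A_k^2-\Phi_k$ vanishes at $v_{jk}$ for all $j<k$, so that
$$
A_k^2-\Phi_k=C\prod_{j<k}(\lambda_k-\lambda_j)\,,
$$
where $C$ is zero or a binary form of degree $2t-k+1$. Adding
$C\prod_{j<k}(T-\lambda_j)$ to $\Phi$ completes the inductive step.

Write $\Phi=\varphi\theta^2$ with $\varphi$ squarefree, of degree
$2s\le2t$. As $\varphi_i\theta_i^2=A_i^2\ne0$, the form $\theta_i$
divides $A_i$, and $Z_i=A_i/\theta_i$ satisfies $\varphi_i=Z_i^2$. If
$A_i(v_{ij})\ne0$, then $\theta_i(v_{ij})=\theta_j(v_{ij})\ne0$, whence
$Z_i(v_{ij})=-Z_j(v_{ij})$.
\end{proof}

\begin{lemma}\label{conic}
If $\cP$ has a contact system of degree $1$, then $\cP$ lies on an
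irreducible conic.
\end{lemma}

\begin{proof}
Each $\ell_i$ meets the conic $\varphi=0$ in a single point. If this
conic were a pair of distinct lines, all the $\ell_i$ would pass through
their common point. Hence it is irreducible and the $\ell_i$ are
tangent to it. The points $P_i$ then lie on the dual conic, which is
irreducible since the characteristic is not $2$.
\end{proof}

For the remainder of this section, fix a contact system of degree
$s\ge2$, and let $b$ be the number of its positive pairs.

We use the canonical resolution of the double plane $z^2=\varphi$, see
\cite[III.7 and V.22]{BHPV}; its construction is the same in every
characteristic other than $2$. Start with the branch curve $\varphi=0$.
As long as the branch curve has a singular point $x_\nu$, of
multiplicity $\mu_\nu$ say, blow up $x_\nu$. Then take as the new branch
curve the total transform of the old one minus $2k_\nu$ times the
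exceptional curve, where $k_\nu=\lfloor\mu_\nu/2\rfloor\ge1$. After
finitely many steps one reaches a surface $W$ with a smooth branch curve
of class $2M$, where
$$
M=sh-\sum_\nu k_\nu E_\nu\,,\qquad K_W=-3h+\sum_\nu E_\nu\,.
$$
Here $h$ is the pull-back of a line and the $E_\nu$ are the total
transforms of the exceptional curves. These classes are pairwise
orthogonal, with $h^2=1$ and $E_\nu^2=-1$.

The corresponding double cover $\pi:S\to W$ is a smooth irreducible
projective surface, which coincides with the unramified cover
$z^2=\varphi$ over the locus $\varphi\ne0$. Its canonical class is
$K=\pi^*(K_W+M)$, and $\chi(\cO_S)=2+\frac12M\cdot(M+K_W)$. Together with
Noether's formula $c_2=12\chi(\cO_S)-K^2$, this gives
\begin{equation}\label{chern}
\begin{split}
K^2&=2(s-3)^2-2\sum_\nu(k_\nu-1)^2\,,\\
c_2&=4s^2-6s+6-\sum_\nu(k_\nu-1)(4k_\nu+2)\,.
\end{split}
\end{equation}
Set $\eps=\sum_\nu(k_\nu-1)$ and $H=\pi^*h$. Then $H$ is nef, $H^2=2$ and
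$K\cdot H=2(s-3)$.

\begin{lemma}\label{curves}
There are smooth rational curves $L_1,\ldots,L_n$ on $S$ with the
following properties.
\begin{itemize}
\item[{\rm(a)}] $L_i$ and $L_j$ meet transversally in one point if
$\{i,j\}$ is positive, and are disjoint otherwise. No three of the
curves have a common point.
\item[{\rm(b)}] There are integers $\eps_i\ge0$ with
$\sum_i\eps_i\le2\eps$ such that
$$
H\cdot L_i=1\,,\qquad K\cdot L_i=s-3-\eps_i\,,\qquad
L_i^2=1-s+\eps_i\,.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde\ell_i$ be the strict transform of $\ell_i$ in $W$. The
equation $z=Z_i$ defines a section of $\pi$ over a dense open subset of
$\tilde\ell_i$. It extends to the whole of $\tilde\ell_i$, because
$\tilde\ell_i$ is a smooth curve and $S$ is projective. Its image $L_i$
is mapped isomorphically onto $\tilde\ell_i$ by $\pi$.

A common point of $L_i$ and $L_j$ lies over $N_{ij}$. In particular, no
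three of the curves meet. If $\varphi(N_{ij})\ne0$, the cover is
unramified at $N_{ij}$. The two curves then meet precisely when
$Z_i(v_{ij})=Z_j(v_{ij})$, and they do so transversally. If
$\varphi(N_{ij})=0$, then $\varphi$ has a multiple zero at $N_{ij}$ along
both $\ell_i$ and $\ell_j$. Thus $N_{ij}$ is a singular point of the
branch curve, and blowing it up separates the two lines. This proves
(a).

By the projection formula, $H\cdot L_i=1$ and $K\cdot L_i=s-3-\eps_i$,
where
$$
\eps_i=\sum_\nu(k_\nu-1)\,E_\nu\cdot\tilde\ell_i\,.
$$
The number $E_\nu\cdot\tilde\ell_i$ is $1$ if $x_\nu$ lies on the strict
transform of $\ell_i$ at that stage, and $0$ otherwise. For a given
$\nu$, the former happens for at most two indices $i$. Hence
$\sum_i\eps_i\le2\eps$. Finally, $L_i^2=-2-K\cdot L_i$ by adjunction.
\end{proof}

The rank of the intersection matrix of these curves gives a first bound
on $n$, valid in every characteristic other than $2$.

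\begin{lemma}\label{rank}
If $b=0$, then $n<4s^2-2s$.
\end{lemma}

\begin{proof}
Let $n'$ be the number of indices $i$ with $\eps_i=0$, so that
$n'\ge n-2\eps$. By Lemma \ref{curves}, the intersection matrix of $H$
and the corresponding curves $L_i$ has determinant
$$
(1-s)^{n'}\Bigl(2+\frac{n'}{s-1}\Bigr)\ne0\,.
$$
Hence $n'+1\le\beta_2$, where $\beta_j$ denotes the $j$-th \'etale Betti
number of $S$.

The preimage $C$ in $S$ of a general line is a smooth irreducible curve
of genus $s-1$, with $C^2=2$. Its Jacobian maps onto the Albanese variety
of $S$. Otherwise, some non-constant morphism from $S$ to an abelian
variety would contract $C$. The pull-back of an ample class would then be
nef, numerically non-trivial and orthogonal to $C$, against the Hodge
index theorem. Thus $\beta_1=2\dim\mathrm{Alb}(S)\le2(s-1)$. As
$c_2=2-2\beta_1+\beta_2$, Equation (\ref{chern}) yields
$$
n-2\eps+1\le\beta_2\le c_2-2+4(s-1)\le4s^2-2s-6\eps\,.\qedhere
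$$
\end{proof}

Over $\bC$ a much stronger bound holds. It depends on the logarithmic
Miyaoka--Yau inequality, see \cite[Corollary 1.2]{M} or
\cite[Theorem 0.1]{L}. The topological Euler characteristic is denoted
by $e$.

\begin{proposition}\label{miyaoka}
Let $D$ be a reduced divisor with simple normal crossings on a smooth
complex projective surface $S$. If some positive multiple of $K_S+D$ is
linearly equivalent to an effective divisor, then
$$
(K_S+D)^2\le3\bigl(c_2(S)-e(D)\bigr)\,.
$$
\end{proposition}

The next lemma is the heart of Theorems \ref{main} and \ref{robust}.

\begin{lemma}\label{linear}
If $F=\bC$, then
$$
n(s-1)\le10s^2-2s+4+b\,.
$$
In particular, $n\le10s+20$ when $b=0$.
\end{lemma}

\begin{proof}
Let $G\in|2H|$ be the preimage of a general conic. It is smooth, it meets
each $L_i$ transversally in two points, and it avoids the points
$L_i\cap L_j$. Hence $D=G+\sum_iL_i$ has simple normal crossings. By
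adjunction, $e(G)=-G\cdot(G+K)=4-4s$. Therefore
$$
e(D)=(4-4s)+2n-2n-b=4-4s-b\,.
$$

As $H$ is nef and $H^2>0$, the Kawamata--Viehweg vanishing theorem shows
that $K+aH$ has no higher cohomology for $a\ge1$. By Riemann--Roch,
$$
h^0(K+aH)=\chi(\cO_S)+a^2+a(s-3)\,.
$$
It follows that $h^0(K+2H)=h^0(K+H)+s>0$. So $K+D$ is linearly equivalent
to an effective divisor, and Proposition \ref{miyaoka} applies.

Write $L=\sum_iL_i$. Lemma \ref{curves} gives
$$
2K\cdot L+L^2=n(s-5)-\sum_i\eps_i+2b\,.
$$
Also, $2K\cdot G=8(s-3)$, $2L\cdot G=4n$ and $G^2=8$. Hence
Proposition \ref{miyaoka} reads
$$
K^2+n(s-1)-\sum_i\eps_i+2b+8s-16\le3c_2+12s-12+3b\,,
$$
and this implies
$$
n(s-1)\le(3c_2-K^2)+4s+4+b+2\eps\,.
$$
On the other hand, by (\ref{chern}),
$$
3c_2-K^2=10s^2-6s-\sum_\nu(k_\nu-1)(10k_\nu+8)\le10s^2-6s-18\eps\,.
$$
The first assertion follows. For $b=0$ it becomes
$n\le10s+8+\frac{12}{s-1}$, which is at most $10s+20$.
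\end{proof}

\section{Proof of Theorems \ref{main}, \ref{odd} and \ref{robust}}
Let $\cP$ be an $n$-arc in $F^2$ which determines $m$ directions, and set
$t=m-n+1$. The first step is to place $\cP$ on a conic.

\begin{proposition}\label{onconic}
We have $t\ge1$. The arc $\cP$ lies on an irreducible conic in each of
the following cases:
\begin{itemize}
\item[{\rm(a)}] $n\ge4t^2-2t$;
\item[{\rm(b)}] $F=\bC$ and $n>10t+20$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma \ref{sign} with $\psi=1$ and with $\Delta$ the product of the
$m$ directions of $\cP$. The forms $A_i$ have degree $t$, and
$A_i(v_{ij})\ne0$ for all $j\ne i$. By Lemma \ref{envelope}, $\cP$ has a
contact system of degree $s\le t$ without positive pairs. If $s=0$, the
$Z_i$ are non-zero constants with $Z_1=-Z_2=Z_3=-Z_1$, which is absurd.
Hence $1\le s\le t$.

Suppose that $s\ge2$. Lemma \ref{rank} gives $n<4s^2-2s\le4t^2-2t$, which
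rules out (a). If $F=\bC$, Lemma \ref{linear} gives $n\le10t+20$, which
rules out (b). So $s=1$ in both cases, and Lemma \ref{conic} applies.
\end{proof}

On a conic, the problem becomes one about sums of distinct elements of a
group. The following lemma is a variant of Freiman's well-known argument
for sets with doubling less than $\frac32$.

\begin{lemma}\label{group}
Let $\Gamma$ be an abelian group in which $2x=0$ has at most two
solutions. Let $A\subseteq\Gamma$ have size $n\ge4$, and let
$\Sigma=\{x+y\mid x,y\in A,\ x\ne y\}$ have size $m\le\frac{3n-5}{2}$.
Then $A$ is contained in a coset of a subgroup of order $m$.
\end{lemma}

\begin{proof}
For $x,y\in A$, each of $A+x$ and $A+y$ has at least $n-1$ elements in
$\Sigma$. Hence every $d$ in $U=A-A$ satisfies
\begin{equation}\label{popular}
\#\bigl(A\cap(A+d)\bigr)\ge2n-2-m\ge\frac{n+1}{2}\,.
\end{equation}
Given $d,d'\in U$, some $x\in A$ therefore lies in both $A+d$ and $A+d'$.
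Then $d-d'=(x-d')-(x-d)$ belongs to $U$. Thus $U$ is a subgroup, and
after a translation we may assume that $A\subseteq U$.

Summing (\ref{popular}) over the non-zero elements of $U$ gives
$$
\#U\le1+\frac{2n(n-1)}{n+1}=2n-3+\frac4{n+1}\,,
$$
so that $\#U\le2n-3$. For any $u\in U$, the sets $A$ and $u-A$ then share
at least three elements $x$. At most two of them satisfy $2x=u$, whence
$u\in\Sigma$. This shows that $\Sigma=U$.
\end{proof}

\begin{proposition}\label{polygon}
Suppose that $\cP$ lies on an irreducible conic, that $n\ge4$, and that
$n\ge2t+3$. Then $\cP$ is affinely equivalent to a subset of one of the
two sets in Theorem \ref{odd}.
\end{proposition}

\begin{proof}
Up to an affinity, the conic is $xy=1$ or $y=x^2$. The chord through
$(u,u^{-1})$ and $(v,v^{-1})$ has slope $-1/(uv)$, and the chord through
$(u,u^2)$ and $(v,v^2)$ has slope $u+v$. The condition $n\ge2t+3$ is
equivalent to $m\le\frac{3n-5}{2}$. So Lemma \ref{group} applies to the
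set of first coordinates of the points of $\cP$, in the multiplicative or
the additive group of $F$ respectively. The translations of these groups
are induced by the affinities $(x,y)\mapsto(cx,c^{-1}y)$ and
$(x,y)\mapsto(x+c,\,y+2cx+c^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Regard $\cP$ as an arc in $\bC^2$. The hypothesis is equivalent to
$n>10t+20$, so Propositions \ref{onconic} and \ref{polygon} apply. The
additive group of $\bC$ has no non-trivial finite subgroup. Hence $\cP$
is affinely equivalent to a subset of $\{(u,u^{-1})\mid u^m=1\}$, which is
the image of a real regular $m$-gon under $(x,y)\mapsto(x+iy,x-iy)$.

If $\cP$ is real, the resulting affinity maps three non-collinear real
points to real points, and so it is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
By Proposition \ref{onconic}, $t\ge1$ and $\cP$ lies on an irreducible
conic. As $\max\{5,4t^2-2t\}\ge2t+3$ for every integer $t\ge1$,
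Proposition \ref{polygon} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{robust}]
Enlarge the given set to exactly $n+r-1$ directions, and let $\Delta$ be
their product. There are at most $r^2/4$ pairs $\{i,j\}$ with
$\Delta(v_{ij})\ne0$. The ternary forms of degree $r$ make up a space of
dimension greater than $r^2/2$. So there is such a form $\psi\ne0$ with
$\psi(N_{ij})=\psi_T(N_{ij})=0$ for all these pairs.

The forms $A_i$ of Lemma \ref{sign} are zero or have degree $2r$. They
are zero only when $\ell_i$ is a component of the curve $\psi=0$.
Discarding the corresponding points leaves an arc $\cP_0$ of size
$n_0\ge n-r\ge199r$. By Lemma \ref{envelope}, $\cP_0$ has a contact system
of degree $s\le2r$ in which every index belongs to at most $2r$ positive
pairs. In view of Lemma \ref{conic}, it suffices to show that $s=1$.

If $s=0$, at least $n_0/2$ of the constants $Z_i$ coincide. Then some
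index belongs to at least $n_0/2-1>2r$ positive pairs, a contradiction.

Suppose that $s\ge2$. The proportion of positive pairs is at most
$2r/(n_0-1)<1/80$, and $80(s-1)<n_0$. By averaging, $\cP_0$ contains an
arc of size $80(s-1)$ with $b<40(s-1)^2$ positive pairs. For this arc,
Lemma \ref{linear} gives
$$
80(s-1)^2\le10s^2-2s+4+b\,.
$$
This is impossible, because $10s^2-2s+4\le40(s-1)^2$ for all $s\ge2$.
\end{proof}

\end{document}
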